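# The Mehta–Wang determinant in every even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Tagawa and Zeng evaluated a $q$-analogue of the Mehta–Wang determinant as a special Askey–Wilson polynomial. With Guo they later obtained the general Askey–Wilson polynomial. We show that both formulas are the case $k=1$ of an evaluation of $2k$-dimensional $q$-hyperdeterminants. At $q=1$ we evaluate Cayley's hyperdeterminant with an arbitrary affine function of all $2k$ indices as multiplier. The method also gives product formulas for the Selberg integral and the Dyson constant term with the exponent lowered along a perfect matching. Finally, we extend the associated Pfaffian to one whose value is an Askey–Wilson or Koornwinder polynomial.

## 1. Previous results

Notation for hypergeometric and $q$-series follows [GR]. Indices run from $0$ to $n-1$ unless stated otherwise. Parameters in algebraic identities are generic. With $\xi=z+z^{-1}$, the monic Askey–Wilson polynomial is

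$$
P_n(\xi;A,B,C,D\,|\,q)=\frac{(AB,AC,AD;q)_n}{A^n(ABCDq^{n-1};q)_n}\,
{}_4\phi_3\!\left({q^{-n},ABCDq^{n-1},Az,A/z\atop AB,AC,AD};q,q\right).
$$

Put

$$
H_{n,k}(a,b)=a^{k\binom n2}q^{2k^2\binom n3}\prod_{i=0}^{n-1}\frac{(a,b/a,q^k;q)_{ik}}{(b;q)_{(n+i-1)k}},
$$

$$
\Omega(X,Y)=\xi-C-D-(1-CD)(X+Y)+(C+D-CD\xi)XY .
$$

**Determinants.** Mehta and Wang [MW] evaluated $\det((c+j-i)\Gamma(\alpha+i+j))$, and Nishizawa [N] found a $q$-analogue. After renaming parameters and rescaling, the main theorem of Ishikawa, Tagawa and Zeng [ITZ1, Theorem 1.1] is

$$
\det\!\left((q^i-cq^j)\frac{(a;q)_{i+j}}{(b;q)_{i+j+1}}\right)
=H_{n,1}(a,b)\frac{(a;q)_n(bc;q^2)_n}{(b-a)^n(bq^{n-1};q)_n}\,
{}_4\phi_3\!\left({q^{-n},bq^{n-1},\sqrt{ac},-\sqrt{ac}\atop a,\sqrt{bc},-\sqrt{bc}};q,q\right).\tag{1}
$$

The strongest extension I know for a polynomial multiplier of these moments is due to Guo, Ishikawa, Tagawa and Zeng [GITZ, Theorem 3.1]:

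$$
\det\!\left(\Omega(Aq^i,Bq^j)\frac{(AB;q)_{i+j}}{(ABCD;q)_{i+j+1}}\right)
=H_{n,1}(AB,ABCD)\,P_n(\xi;A,B,C,D\,|\,q).\tag{2}
$$

They also proved the conjecture in [ITZ1] and related (2) to Wilson's Gram determinants [W]. Ishikawa and Tagawa [IT] extended Wilson's determinants to arbitrary sets of rows, a direction not pursued here.

**Pfaffians.** Extending a formula of Ciucu and Krattenthaler [CK], the paper [ITZ2] proves

$$
\operatorname{Pf}\!\left((q^i-q^j)\frac{(a;q)_{i+j}}{(b;q)_{i+j}}\right)_{i,j=0}^{2n-1}
=G_n(a,b):=a^{n(n-1)}q^{\frac{2n(n-1)(2n-1)}3}\prod_{s=1}^n\frac{(q,a;q)_{2s-1}(b/a;q)_{2s-2}}{(b;q)_{2s+2n-3}}.\tag{3}
$$

Other moment sequences are treated in [SLY, IZ].

**Higher dimensions.** Luque and Thibon [LT] evaluated Hankel hyperdeterminants by Selberg-type integrals, and Ishikawa and Zeng [IZ] did the same for Hankel hyperpfaffians. The polynomial insertions in those evaluations change the moment sequence and preserve the Hankel form. The Mehta–Wang multiplier does not preserve it.

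## 2. New results

Fix $k\ge1$ and put $d=2k$ and $t=q^k$. Write $\mathbf i=(i_1,\dots,i_d)$ and $|\mathbf i|=i_1+\dots+i_d$. Define coefficients $\varepsilon_\lambda$ by

$$
\Delta_\lambda(x)=\prod_{1\le l<l'\le n}(x_l-\lambda x_{l'})=\sum_{\nu\in\{0,\dots,n-1\}^n}\varepsilon_\lambda(\nu)x^\nu ,\qquad \Delta=\Delta_1 .
$$

Let $(\lambda_1,\dots,\lambda_d)=(1,q^{-1},\dots,q^{1-k},q,q^2,\dots,q^k)$. The *$q$-hyperdeterminant* of an array $T(\mathbf i)$ is

$$
\operatorname{Det}_qT=\frac1{[n]_t!}\sum_{\nu^1,\dots,\nu^d}\ \prod_{r=1}^d\varepsilon_{\lambda_r}(\nu^r)\prod_{l=1}^nT(\nu^1_l,\dots,\nu^d_l).\tag{4}
$$

Up to normalisation and reversing the range of $k$ of the indices, this is the deformation introduced by Cai and Jing [CJ]. It has two classical special cases.

* For $q=1$ it is Cayley's hyperdeterminant, written $\operatorname{Det}$.
* For $k=1$ and every $q$ it is the ordinary determinant. Indeed, the sum over $\nu^1$ gives $\varepsilon_1(\nu^2)\det T$. Moreover $\sum_\nu\varepsilon_1(\nu)\varepsilon_q(\nu)=[n]_q!$, because the antisymmetrisation of $\Delta_q$ is $[n]_q!\,\Delta$ [Ma, III (1.4)].

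### 2.1. The $q$-hyperdeterminant

**Theorem 1.** *For arbitrary $u_0,\dots,u_{n-1}$ and $v_0,\dots,v_{n-1}$,*

$$
\begin{aligned}
\operatorname{Det}_q\!\left((u_{i_1}+v_{i_1}q^{|\mathbf i|})\frac{(a;q)_{|\mathbf i|}}{(b;q)_{|\mathbf i|+1}}\right)
={}&H_{n,k}(a,b)\frac{t^{\binom n2}(a;t)_n}{(b-a)^n(bt^{n-1};t)_n}\\
&\times\sum_{s=0}^n\frac{(t^{-n},bt^{n-1};t)_s}{(t,a;t)_s}\,t^s\prod_{i=0}^{s-1}(au_i+v_i)\prod_{i=s}^{n-1}(bu_i+v_i).
\end{aligned}\tag{5}
$$

*In particular,*

$$
\operatorname{Det}_q\!\left(\Omega\bigl(At^{i_1},Bt^{-i_1}q^{|\mathbf i|}\bigr)\frac{(AB;q)_{|\mathbf i|}}{(ABCD;q)_{|\mathbf i|+1}}\right)
=H_{n,k}(AB,ABCD)\,P_n(\xi;A,B,C,D\,|\,q^k).\tag{6}
$$

Formula (2) is the case $k=1$ of (6). After transposition, formula (1) is the case $k=1$, $u_i=-cq^i$, $v_i=q^{-i}$ of (5).

### 2.2. Arbitrary affine multipliers

Theorem 1 distinguishes the index $i_1$. At $q=1$ we can let every index have its own coefficient. Define

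$$
Q_n^{\gamma}(U,V;\kappa)=\sum_{s=0}^n(-1)^{n-s}\binom ns\prod_{i=0}^{s-1}(U+\kappa i)\prod_{i=s}^{n-1}\frac{(V+\kappa i)(\alpha+i\gamma)}{\alpha+\beta+(n+i-1)\gamma}.\tag{7}
$$

For $\kappa\ne0$ this is a value of a continuous Hahn polynomial:

$$
Q_n^{\gamma}(U,V;\kappa)=\frac{(-\kappa)^n(\alpha/\gamma)_n(V/\kappa)_n}{\bigl(n-1+\frac{\alpha+\beta}\gamma\bigr)_n}\,
{}_3F_2\!\left({-n,\ n-1+\frac{\alpha+\beta}{\gamma},\ U/\kappa\atop \alpha/\gamma,\ V/\kappa};1\right).\tag{8}
$$

**Theorem 2.** *Let $c_0$ and $\mathbf c=(c_1,\dots,c_d)$ be arbitrary. Put $E_1=\sum_{r=1}^dc_r$ and $E_2=\sum_{1\le r<s\le d}c_rc_s$. Choose $\kappa$ and $\rho$ with*

$$
\kappa^2=E_1^2-\frac{2d}{d-1}E_2,\qquad \rho=\frac{E_1-\kappa}d .
$$

*Then*

$$
\operatorname{Det}\!\left((c_0+\mathbf c\cdot\mathbf i)\frac{(\alpha)_{|\mathbf i|}}{(\alpha+\beta)_{|\mathbf i|+1}}\right)
=\frac{Q_n^{k}\bigl(c_0-\rho\alpha,\;c_0-\rho(\alpha+\beta);\,\kappa\bigr)}{\beta^n}\prod_{i=0}^{n-1}\frac{(\alpha)_{ik}(\beta)_{ik}(k)_{ik}}{(\alpha+\beta)_{(n+i-1)k}}.\tag{9}
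$$

*Moreover,*

$$
\operatorname{Det}\bigl((c_0+\mathbf c\cdot\mathbf i)\,\Gamma(\alpha+|\mathbf i|)\bigr)=W_n\prod_{i=0}^{n-1}(k)_{ik}\,\Gamma(\alpha+ik),\tag{10}
$$

*where $W_{-1}=0$, $W_0=1$ and*

$$
W_{n+1}=(c_0+nE_1)W_n-\frac{E_2}{2k-1}\,n\bigl(\alpha+(n-1)k\bigr)W_{n-1}.
$$

The Mehta–Wang formula is (10) with $k=1$ and $\mathbf c=(-1,1)$. I do not have a $q$-analogue of Theorem 2 for general $\mathbf c$ when $k>1$.

### 2.3. Selberg integrals with matchings

The next result replaces $k$ by a complex number $\gamma$. Selberg's integral [FW] is

$$
S_n(\alpha,\beta,\gamma)=\int_{[0,1]^n}|\Delta|^{2\gamma}\prod_lx_l^{\alpha-1}(1-x_l)^{\beta-1}dx
=\prod_{i=0}^{n-1}\frac{\Gamma(\alpha+i\gamma)\Gamma(\beta+i\gamma)\Gamma(1+(i+1)\gamma)}{\Gamma(\alpha+\beta+(n+i-1)\gamma)\Gamma(1+\gamma)}.
$$

Summing over all matchings $M$ of $\{1,\dots,n\}$, perfect or not, put

$$
\mathcal M(x)=\sum_M\ \prod_{\{l,l'\}\in M}\frac{2\gamma(2\gamma-1)}{(x_l-x_{l'})^2}\prod_{l\text{ unmatched}}\left(\frac\sigma{x_l}-\frac\tau{1-x_l}\right).
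$$

**Theorem 3.** *Let $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$ and $\operatorname{Re}\gamma>\frac12$. For all $\sigma,\tau$,*

$$
\int_{[0,1]^n}\mathcal M(x)\,|\Delta|^{2\gamma}\prod_lx_l^{\alpha}(1-x_l)^{\beta}dx
=S_n(\alpha,\beta,\gamma)\,Q_n^\gamma(\alpha+\sigma,\ \alpha+\beta+\sigma+\tau;\ 2\gamma).\tag{11}
$$

*In particular, for $n=2m$,*

$$
\int_{[0,1]^{2m}}\frac{|\Delta|^{2\gamma}\prod_lx_l^{\alpha}(1-x_l)^{\beta}}{\prod_{s=1}^m(x_{2s-1}-x_{2s})^2}\,dx
=S_{2m}(\alpha,\beta,\gamma)\left(\frac{\gamma}{2\gamma-1}\right)^{m}
\frac{\bigl(\frac\alpha{2\gamma}\bigr)_m\bigl(\frac\beta{2\gamma}\bigr)_m}{\bigl(\frac{\alpha+\beta}{2\gamma}+m-\frac12\bigr)_m}.\tag{12}
$$

*For integers $k\ge1$ there is a corresponding constant term identity:*

$$
\operatorname{CT}\ \frac{\prod_{1\le l\ne l'\le 2m}(1-x_l/x_{l'})^k}{\prod_{s=1}^m(1-x_{2s-1}/x_{2s})(1-x_{2s}/x_{2s-1})}
=(2m-1)!!\left(\frac{k}{4k-2}\right)^m\frac{(2mk)!}{k!^{2m}}.\tag{13}
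$$

### 2.4. Multipliers of higher degree, and Pfaffians

In two dimensions we can replace $\xi$ by any number of variables $\xi_s=z_s+z_s^{-1}$, $1\le s\le r$. Define coefficients $\psi_s$ and a rational function $R$ by

$$
\psi(y)=\prod_{s=1}^r(\xi_s-y-y^{-1})=\sum_{s=0}^r\psi_s\,(Cy,C/y;q)_s,\qquad
R(X,Y)=\sum_{s=0}^r\psi_s\frac{(CX,CY,CD;q)_s}{(CDXY;q)_s}.
$$

Then $(CDXY;q)_rR$ is a polynomial of degree at most $r$ in each of $X$ and $Y$. For $r=1$ we have $\psi_0=\xi-C-C^{-1}$ and $\psi_1=C^{-1}$, so $R=\Omega/(1-CDXY)$.

Let $K_\mu(z_1,\dots,z_r;A,B,C,D\,|\,q,t)$ denote the monic Koornwinder polynomial.

**Theorem 4.** *For every $r\ge0$,*

$$
\det\!\left(R(Aq^i,Bq^j)\frac{(AB;q)_{i+j}}{(ABCD;q)_{i+j}}\right)=H_{n,1}(AB,ABCD)\,K_{(n^r)}(z;A,B,C,D\,|\,q,q),\tag{14}
$$

$$
\operatorname{Pf}\!\left((q^i-q^j)R(Aq^i,Aq^j)\frac{(A^2;q)_{i+j}}{(A^2CD;q)_{i+j}}\right)_{i,j=0}^{2n-1}
=G_n(A^2,A^2CD)\,K_{(n^r)}(z;A,Aq,C,D\,|\,q^2,q).\tag{15}
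$$

Formula (14) follows routinely from the Gram interpretation in [GITZ], and is included because it shares its proof with (15). The case $r=0$ of (15) is (3). The case $r=1$ is a Pfaffian counterpart of (2):

$$
\operatorname{Pf}\!\left((q^i-q^j)\,\Omega(Aq^i,Aq^j)\frac{(A^2;q)_{i+j}}{(A^2CD;q)_{i+j+1}}\right)_{i,j=0}^{2n-1}
=G_n(A^2,A^2CD)\,P_n(\xi;A,Aq,C,D\,|\,q^2).
$$

To my knowledge, Theorems 1 and 2 for $k\ge2$, Theorem 3, and (15) for $r\ge1$ are new.

## 3. Proof of Theorem 1

Let $e_j$ be the elementary symmetric polynomial. If $\mathcal D$ is a linear operator on polynomials in one variable, write $\mathcal D_l$ for its action in $x_l$.

**Lemma 5.** *If $\mathcal Dx^i=f_ix^i+g_ix^{i+1}$ for $0\le i<n$, then*

$$
\mathcal D_1\cdots\mathcal D_n\Delta=\Delta\sum_{s=0}^nf_0\cdots f_{s-1}\,g_s\cdots g_{n-1}\,e_{n-s}(x).
$$

*Proof.* Up to a fixed sign, $\Delta=\det(x_l^i)$, and the left side is $\det(f_ix_l^i+g_ix_l^{i+1})$. Expand by linearity in the columns. Choosing the $g$-term in column $i$ and the $f$-term in column $i+1$ gives two proportional columns. So a nonzero term uses $f$ in the columns $i<s$ and $g$ in the others, for some $s$. Its exponents are $\{0,\dots,n\}\setminus\{s\}$, and the alternant with these exponents is $e_{n-s}(x)\det(x_l^i)$. ∎

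We use the $q$-Aomoto integral. It is the one-column case of the Kaneko–Macdonald integral ([Kan]; [Ma, VI.9, Example 3]) and goes back to Kadell [Kad]. For $0<q<1$, positive integers $\alpha,\beta$, and $0\le s\le n$, it states that

$$
\begin{aligned}
&\int_{[0,1]^n}e_{n-s}(x)\prod_{l<l'}x_l^{2k}(q^{1-k}x_{l'}/x_l;q)_{2k}\prod_lx_l^{\alpha-1}(qx_l;q)_{\beta-1}\,d_qx\\
&\quad=q^{k\alpha\binom n2+2k^2\binom n3}e_{n-s}(1,t,\dots,t^{n-1})
\prod_{i=0}^{n-1}\frac{\Gamma_q(\alpha+ik+\chi_i)\,\Gamma_q(\beta+ik)\,\Gamma_q(1+(i+1)k)}{\Gamma_q(\alpha+\beta+(n+i-1)k+\chi_i)\,\Gamma_q(1+k)}.
\end{aligned}
$$

Here $\chi_i=1$ for $i\ge s$ and $\chi_i=0$ otherwise. The product over $l<l'$ is exactly $\prod_{r=1}^d\Delta_{\lambda_r}$.

Define a linear functional by $L(x^N)=m_N=(a;q)_N/(b;q)_N$. For $a=q^\alpha$ and $b=q^{\alpha+\beta}$, it is integration against $x^{\alpha-1}(qx;q)_{\beta-1}d_qx$, divided by $\Gamma_q(\alpha)\Gamma_q(\beta)/\Gamma_q(\alpha+\beta)$. Since

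$$
\frac{(q;q)_{(i+1)k}}{(q;q)_k}=\frac{1-t^{i+1}}{1-t}\,(q^k;q)_{ik},
$$

the integral becomes

$$
\begin{aligned}
\frac{1}{[n]_t!}L^{\otimes n}\Bigl(e_{n-s}\prod_{r=1}^d\Delta_{\lambda_r}\Bigr)
&=H_{n,k}(a,b)\;t^{\binom{n-s}2}{n\brack s}_t\ \prod_{i=s}^{n-1}\frac{1-at^i}{1-bt^{n+i-1}}\\
&=H_{n,k}(a,b)\,\frac{t^{\binom n2}(a;t)_n}{(bt^{n-1};t)_n}\,(-t)^s\,\frac{(t^{-n},bt^{n-1};t)_s}{(t,a;t)_s}.
\end{aligned}\tag{16}
$$

Both sides are rational in $a,b,q$, so (16) holds identically.

We have

$$
u+vq^N=\frac{(bu+v)(1-aq^N)-(au+v)(1-bq^N)}{b-a}.
$$

Hence the entry in (5) is $f_{i_1}m_{|\mathbf i|}+g_{i_1}m_{|\mathbf i|+1}$, where

$$
f_i=-\frac{au_i+v_i}{b-a},\qquad g_i=\frac{bu_i+v_i}{b-a}.
$$

With $\mathcal D$ as in Lemma 5, this entry is $L\bigl((\mathcal Dx^{i_1})\,x^{i_2+\dots+i_d}\bigr)$. Definition (4) therefore turns the left side of (5) into

$$
\frac1{[n]_t!}L^{\otimes n}\Bigl((\mathcal D_1\cdots\mathcal D_n\Delta)\prod_{r=2}^d\Delta_{\lambda_r}\Bigr).\tag{17}
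$$

This passage from a hyperdeterminant to an integral is modelled on [LT]. Lemma 5 and (16) now give (5).

For (6), take $a=AB$, $b=ABCD$ and

$$
u_i=\xi-C-D-(1-CD)At^i,\qquad v_i=AB(C+D-CD\xi)-(1-CD)Bt^{-i}.
$$

Then $u_i+v_iq^N=\Omega(At^i,Bt^{-i}q^N)$, and

$$
au_i+v_i=\frac{b-a}{At^i}(1-Azt^i)(1-At^i/z),\qquad
bu_i+v_i=\frac{b-a}{At^i}(1-ACt^i)(1-ADt^i).
$$

Substitution in (5) gives (6). ∎

## 4. Proof of Theorem 2

The key step is an invariance property that holds for every moment sequence.

**Lemma 6.** *For any sequence $(\mu_N)$, the hyperdeterminant $\operatorname{Det}\bigl((c_0+\mathbf c\cdot\mathbf i)\mu_{|\mathbf i|}\bigr)$ depends on $\mathbf c$ only through $E_1$ and $E_2$.*

*Proof.* Put $L(x^N)=\mu_N$. Let $\epsilon,\epsilon_1,\dots,\epsilon_n$ be commuting variables with square zero. The entry $(c_0+\mathbf c\cdot\mathbf i)\mu_{|\mathbf i|}$ is the coefficient of $\epsilon$ in

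$$
L\Bigl((1+c_0\epsilon)\prod_{r=1}^d(x+c_rx\epsilon)^{i_r}\Bigr).
$$

By (4), $n!\operatorname{Det}$ is therefore the coefficient of $\epsilon_1\cdots\epsilon_n$ in

$$
L^{\otimes n}\Bigl(\prod_l(1+c_0\epsilon_l)\prod_{r=1}^d\Delta(x_1+c_rx_1\epsilon_1,\dots,x_n+c_rx_n\epsilon_n)\Bigr).\tag{18}
$$

Fix $l<l'$ and put $X=x_l-x_{l'}$ and $\eta=x_l\epsilon_l-x_{l'}\epsilon_{l'}$. Then $\eta^2=-2x_lx_{l'}\epsilon_l\epsilon_{l'}$ and $\eta^3=0$. The contribution of this pair to the $d$ Vandermonde products is

$$
\prod_{r=1}^d(X+c_r\eta)=X^d+E_1X^{d-1}\eta+E_2X^{d-2}\eta^2.\tag{19}
$$

It involves $\mathbf c$ only through $E_1$ and $E_2$. ∎

Write $\langle\cdot\rangle_\gamma$ for the average with respect to the normalised Selberg density. Aomoto's formula [A] is

$$
\langle e_{n-s}\rangle_\gamma=\binom ns\prod_{i=s}^{n-1}\frac{\alpha+i\gamma}{\alpha+\beta+(n+i-1)\gamma}.
$$

Together with Lemma 5 and (7), it shows that

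$$
\mathcal Dx^i=(U+\kappa i)x^i-(V+\kappa i)x^{i+1}
\quad\Longrightarrow\quad
\Bigl\langle\frac{\mathcal D_1\cdots\mathcal D_n\Delta}{\Delta}\Bigr\rangle_\gamma=Q_n^\gamma(U,V;\kappa).\tag{20}
$$

**Proof of (9).** The vector $(\rho+\kappa,\rho,\dots,\rho)$ has the same sum as $\mathbf c$. It also has the same value of

$$
\sum_{r<s}(c_r-c_s)^2=(d-1)E_1^2-2dE_2=(d-1)\kappa^2.
$$

So it has the same $E_1$ and $E_2$. By Lemma 6 we may replace the multiplier by $c_0+\kappa i_1+\rho|\mathbf i|$.

Put $U=c_0-\rho\alpha$ and $V=c_0-\rho(\alpha+\beta)$. Then

$$
\beta(c_0+\kappa i+\rho N)=(U+\kappa i)(\alpha+\beta+N)-(V+\kappa i)(\alpha+N).
$$

By rationality we may assume $\alpha,\beta>0$. Let $L(x^N)=(\alpha)_N/(\alpha+\beta)_N$, which is expectation under the beta distribution. With $\mathcal D$ as in (20), the new entry is $\beta^{-1}L\bigl((\mathcal Dx^{i_1})x^{i_2+\dots+i_d}\bigr)$. As in (17), the hyperdeterminant equals

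$$
\frac{\beta^{-n}}{n!}L^{\otimes n}\bigl(\Delta^{2k-1}\,\mathcal D_1\cdots\mathcal D_n\Delta\bigr)
=\beta^{-n}\,Q_n^k(U,V;\kappa)\,\frac{S_n(\alpha,\beta,k)}{n!}\left(\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\right)^n.
$$

Since $((i+1)k)!/k!=(i+1)(k)_{ik}$, this is (9).

**Proof of (10).** Multiply each entry in (9) by $\Gamma(\alpha)\beta^{|\mathbf i|+1}$. This multiplies the hyperdeterminant by $\Gamma(\alpha)^n\beta^{n+kn(n-1)}$. Letting $\beta\to\infty$ gives (10) with

$$
W_n=\sum_{s=0}^n\binom ns\prod_{i=0}^{s-1}(U+\kappa i)\prod_{i=s}^{n-1}\rho(\alpha+ik).
$$

It remains to check the recurrence, and by continuity we may assume $\kappa\ne0$. Two applications of the binomial theorem give

$$
F(w):=\sum_{n\ge0}W_n\frac{w^n}{n!}=(1-k\rho w)^{U/\kappa-\alpha/k}\bigl(1-(k\rho+\kappa)w\bigr)^{-U/\kappa}.
$$

We have $E_1=2k\rho+\kappa$ and $E_2=(2k-1)\rho(k\rho+\kappa)$. Logarithmic differentiation yields

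$$
\Bigl(1-E_1w+\frac{kE_2}{2k-1}w^2\Bigr)F'(w)=\Bigl(c_0-\frac{\alpha E_2}{2k-1}w\Bigr)F(w).
$$

Comparing coefficients of $w^n/n!$ gives the recurrence. ∎

## 5. Proof of Theorem 3

**Proof of (11).** In each term of $\mathcal M$, the singular factors involve disjoint sets of variables. The integral therefore converges locally uniformly in the stated domain, and both sides of (11) are holomorphic there. So we may assume that $\alpha,\beta>1$ and $\delta:=2\gamma-1>n$ are real. Then

$$
\Phi(x)=\prod_{l<l'}\operatorname{sgn}(x_l-x_{l'})\,|x_l-x_{l'}|^{\delta}
$$

is of class $C^n$, and $\Phi\Delta=|\Delta|^{2\gamma}$.

At a point with distinct coordinates, take the Taylor expansion of $\Phi(x-\epsilon)\Delta(x+\delta\epsilon)$ modulo $\epsilon_1^2,\dots,\epsilon_n^2$. Put $\zeta=(\epsilon_l-\epsilon_{l'})/(x_l-x_{l'})$, so that $\zeta^3=0$. After division by $|\Delta|^{2\gamma}$, the pair $l<l'$ contributes

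$$
(1-\zeta)^\delta(1+\delta\zeta)=1-\frac{\delta(\delta+1)}2\zeta^2=1+\frac{2\gamma(2\gamma-1)}{(x_l-x_{l'})^2}\,\epsilon_l\epsilon_{l'}.
$$

Let $h(x)=\sigma/x-\tau/(1-x)$. Multiply the expansion by $\prod_l(1+h(x_l)\epsilon_l)$ and extract the coefficient of $\epsilon_1\cdots\epsilon_n$. Writing $\partial_J=\prod_{l\in J}\partial_l$, we obtain

$$
\mathcal M\,|\Delta|^{2\gamma}=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\,(\partial_J\Phi)\ \prod_{l\notin J}\bigl(h(x_l)+\delta\partial_l\bigr)\Delta .
$$

Multiply by $\prod_l\omega(x_l)$, where $\omega(x)=x^\alpha(1-x)^\beta$, and integrate. In the term $J$, integrate by parts once in each $x_l$ with $l\in J$. The boundary terms vanish because $\omega(0)=\omega(1)=0$. After summing over $J$, the operator acting on $\Delta$ in each variable is

$$
\omega h+\omega'+(\delta+1)\omega\,\partial=x^{\alpha-1}(1-x)^{\beta-1}\mathcal D,
$$

where

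$$
\mathcal D=(\alpha+\sigma)(1-x)-(\beta+\tau)x+2\gamma x(1-x)\partial .
$$

Thus the left side of (11) is $S_n(\alpha,\beta,\gamma)\langle\Delta^{-1}\mathcal D_1\cdots\mathcal D_n\Delta\rangle_\gamma$. Since

$$
\mathcal Dx^i=(\alpha+\sigma+2\gamma i)x^i-(\alpha+\beta+\sigma+\tau+2\gamma i)x^{i+1},
$$

formula (20) gives (11).

**Proof of (12).** Take $n=2m$ and $\sigma=\tau=0$. Only the $(2m-1)!!=2^m(\frac12)_m$ perfect matchings contribute, and by symmetry they contribute equally. So the left side of (11) is the integral in (12) multiplied by

$$
(\tfrac12)_m\bigl(4\gamma(2\gamma-1)\bigr)^m.\tag{21}
$$

Put $u=\alpha/(2\gamma)$ and $v=(\alpha+\beta)/(2\gamma)$. The series in (8) is summed by Watson's theorem, the limit $q\to1$ of [GR, (II.17)]:

$$
{}_3F_2\!\left({-2m,\ 2m-1+2v,\ u\atop 2u,\ v};1\right)=\frac{(\frac12)_m(v-u)_m}{(u+\frac12)_m(v)_m}.
$$

Use $(2u)_{2m}=4^m(u)_m(u+\frac12)_m$ and $(2m-1+2v)_{2m}=4^m(v+m-\frac12)_m(v+m)_m$. Then (8) becomes

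$$
Q^\gamma_{2m}(\alpha,\alpha+\beta;2\gamma)=(2\gamma)^{2m}\frac{(\frac12)_m(u)_m(v-u)_m}{(v+m-\frac12)_m}.
$$

Dividing by (21) gives (12).

**Proof of (13).** In the proof of Lemma 6, take $n=2m$, $c_0=0$ and $\mathbf c=(2k-1,-1,\dots,-1)$. Then $E_1=0$ and $2E_2=-2k(2k-1)$, so (19) equals

$$
(x_l-x_{l'})^{2k}\left(1-\frac{2k(2k-1)\,\epsilon_l\epsilon_{l'}}{(1-x_l/x_{l'})(1-x_{l'}/x_l)}\right).
$$

Let $\mu_N=1$ for $N=k(n-1)$ and $\mu_N=0$ otherwise. Put $\theta=(-1)^{k\binom n2}$, so that

$$
\Delta^{2k}=\theta\prod_lx_l^{k(n-1)}\prod_{l\ne l'}(1-x_l/x_{l'})^k.
$$

If $Z$ denotes the constant term in (13), then (18) gives

$$
n!\operatorname{Det}\bigl((\mathbf c\cdot\mathbf i)\mu_{|\mathbf i|}\bigr)=\theta\,(2m-1)!!\,\bigl(-2k(2k-1)\bigr)^mZ.
$$

On the other hand, $\mathbf c\cdot\mathbf i=k(2i_1-n+1)$ wherever $\mu_{|\mathbf i|}\ne0$. This factor depends only on $i_1$, so it can be taken out of the hyperdeterminant. The same quantity therefore equals

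$$
\prod_{i=0}^{n-1}k(2i-n+1)\cdot L^{\otimes n}(\Delta^{2k})=(-1)^mk^{2m}(2m-1)!!^{\,2}\cdot\theta\,\frac{(nk)!}{k!^n}.
$$

Here we used Dyson's identity $\operatorname{CT}\prod_{l\ne l'}(1-x_l/x_{l'})^k=(nk)!/k!^n$ (see [FW]). Comparing the two expressions gives (13). ∎

## 6. Proof of Theorem 4

By rationality we may take $q,A,B,C,D\in(0,1)$. A sign $\pm$ inside a $q$-shifted factorial means the product over both choices. The Askey–Wilson weight and its mass [GR, (6.1.1)] are

$$
w_{A,B}(y)=\frac{(y^{\pm2};q)_\infty}{(Ay^{\pm1},By^{\pm1},Cy^{\pm1},Dy^{\pm1};q)_\infty},\qquad
\frac1{2\pi}\int_0^\pi w_{A,B}(e^{\sqrt{-1}\,\theta})\,d\theta=\frac{(ABCD;q)_\infty}{(q,AB,AC,AD,BC,BD,CD;q)_\infty}.
$$

Let $\mathcal L_{A,B}$ be the normalised integral, and put $\phi_i^A(y)=(Ay^{\pm1};q)_i$. This is a polynomial of degree $i$ in $y+y^{-1}$.

Multiplying the weight by $\phi_s^C$ replaces $C$ by $Cq^s$. The mass formula therefore gives $\mathcal L_{X,Y}(\psi)=R(X,Y)$. In the same way, $\phi_i^A\phi_j^Bw_{A,B}=w_{Aq^i,Bq^j}$ gives

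$$
\mathcal L_{A,B}(\phi_i^A\phi_j^B\psi)=(AC,AD;q)_i\,(BC,BD;q)_j\,\frac{(AB;q)_{i+j}}{(ABCD;q)_{i+j}}\,R(Aq^i,Bq^j).\tag{22}
$$

For $\psi=1$ this is the Gram matrix used in [GITZ, §4].

The polynomials $K_\mu(y_1,\dots,y_n;A,B,C,D\,|\,q,q^k)$ are orthogonal on the torus for the density

$$
\prod_lw_{A,B}(y_l)\prod_{l<l'}(y_l^{\pm1}y_{l'}^{\pm1};q)_k.
$$

Let $\mathbb E^{(k)}_{A,B}$ be the corresponding average. Mimachi's identity [Mi] states that, with the same $A,B,C,D$ in both factors,

$$
\prod_{l=1}^n\psi(y_l)=\sum_{\mu\subseteq(r^n)}(-1)^{|\mu|}K_\mu(y\,|\,q,t)\,K_{\tilde\mu}(z\,|\,t,q),\qquad\tilde\mu=(n-\mu_r',\dots,n-\mu_1').
$$

Only $\mu=\varnothing$ survives averaging in $y$, so

$$
\mathbb E^{(k)}_{A,B}\prod_l\psi(y_l)=K_{(n^r)}(z;A,B,C,D\,|\,q^k,q).\tag{23}
$$

Below, $\propto$ means equality up to a nonzero constant independent of $\psi$, $r$ and the $y_l$.

**The determinant.** By (22) and Andréief's identity, the left side of (14) is

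$$
\propto\ \mathcal L_{A,B}^{\otimes n}\Bigl(\det(\phi^A_i(y_l))\det(\phi^B_j(y_l))\prod_l\psi(y_l)\Bigr).
$$

Each determinant is proportional to the Vandermonde product in the quantities $y_l+y_l^{-1}$. The square of that product is $\prod_{l<l'}(y_l^{\pm1}y_{l'}^{\pm1};q)_1$. So the left side of (14) is proportional to (23) with $k=1$. Taking $\psi=1$ shows that the constant is the Hankel determinant $H_{n,1}(AB,ABCD)$, which is the case $k=1$, $s=n$ of (16).

**The Pfaffian.** Use (22) with $B=A$, and apply de Bruijn's formula [B], as [IZ] does for (3). The left side of (15) is

$$
\propto\ \mathcal L_{A,A}^{\otimes n}\Bigl(\Theta(y)\prod_l\psi(y_l)\Bigr),\qquad
\Theta(y)=\det\bigl(q^i\phi_i^A(y_l)\ \big|\ \phi_i^A(y_l)\bigr).
$$

The matrix has rows $0\le i<2n$ and two columns for each $l=1,\dots,n$. With $A'=Aq^{1/2}$ we have

$$
(1-Ayq^i)\,\phi_i^A(y)=(1-Ay)\,\phi_i^{A'}(q^{1/2}y),\qquad
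(1-Aq^i/y)\,\phi_i^A(y)=(1-A/y)\,\phi_i^{A'}(q^{-1/2}y).
$$

The two left sides arise from the columns $q^i\phi_i^A(y)$ and $\phi_i^A(y)$ by a linear transformation of determinant $A(y^{-1}-y)$. Hence

$$
\Theta(y)\propto\mathcal V\cdot\prod_l\frac{(1-Ay_l)(1-A/y_l)}{y_l-y_l^{-1}},
$$

where $\mathcal V$ is the Vandermonde product of the $2n$ quantities

$$
q^{1/2}y_l+q^{-1/2}y_l^{-1},\qquad q^{-1/2}y_l+q^{1/2}y_l^{-1}\qquad(1\le l\le n).
$$

The two quantities with the same $l$ differ by $(q^{1/2}-q^{-1/2})(y_l-y_l^{-1})$, which cancels the denominator. For $l<l'$, the identity $u+u^{-1}-v-v^{-1}=u^{-1}(1-uv)(1-u/v)$ shows that the four cross differences have product

$$
y_l^{-4}\prod_{p\in\{y_ly_{l'},\ y_l/y_{l'}\}}(1-p)^2(1-qp)(1-p/q)=q^{-2}(y_l^{\pm1}y_{l'}^{\pm1};q)_2.
$$

Finally, $(1-Ay)(1-A/y)\,w_{A,A}(y)=w_{A,Aq}(y)$. The left side of (15) is thus proportional to (23) with $k=2$ and $B=Aq$. Taking $\psi=1$ and using (3) shows that the constant is $G_n(A^2,A^2CD)$. ∎

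## References

[A] K. Aomoto, Jacobi polynomials associated with Selberg integrals, *SIAM J. Math. Anal.* 18 (1987).

[B] N. G. de Bruijn, On some multiple integrals involving determinants, *J. Indian Math. Soc.* 19 (1955).

[CJ] T. W. Cai and N. Jing, Deformation of Cayley's hyperdeterminants, arXiv:2006.02025.

[CK] M. Ciucu and C. Krattenthaler, The interaction of a gap with a free boundary in a two dimensional dimer system, *Comm. Math. Phys.* 302 (2011).

[FW] P. J. Forrester and S. O. Warnaar, The importance of the Selberg integral, *Bull. Amer. Math. Soc.* 45 (2008).

[GITZ] V. J. W. Guo, M. Ishikawa, H. Tagawa and J. Zeng, A quadratic formula for basic hypergeometric series related to Askey–Wilson polynomials, *Proc. Amer. Math. Soc.* 143 (2015), 2003–2015.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[IT] M. Ishikawa and H. Tagawa, An extension of Wilson's Gram determinants (in Japanese), *RIMS Kôkyûroku* no. 1945.

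[ITZ1] M. Ishikawa, H. Tagawa and J. Zeng, A generalization of the Mehta–Wang determinant and Askey–Wilson polynomials, arXiv:1210.5305.

[ITZ2] M. Ishikawa, H. Tagawa and J. Zeng, Pfaffian decomposition and a Pfaffian analogue of $q$-Catalan Hankel determinants, *J. Combin. Theory Ser. A* 120 (2013), 1263–1284.

[IZ] M. Ishikawa and J. Zeng, Minor summation formulas for hyperpfaffians and Selberg integrals, arXiv:2008.09776, revised October 2026.

[Kad] K. W. J. Kadell, A proof of Askey's conjectured $q$-analogue of Selberg's integral and a conjecture of Morris, *SIAM J. Math. Anal.* 19 (1988).

[Kan] J. Kaneko, $q$-Selberg integrals and Macdonald polynomials, *Ann. Sci. École Norm. Sup.* 29 (1996).

[LT] J.-G. Luque and J.-Y. Thibon, Hankel hyperdeterminants and Selberg integrals, *J. Phys. A* 36 (2003).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

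[Mi] K. Mimachi, A duality of Macdonald–Koornwinder polynomials and its application to integral representations, *Duke Math. J.* 107 (2001).

[MW] M. L. Mehta and R. Wang, Calculation of a certain determinant, *Comm. Math. Phys.* 214 (2000).

[N] M. Nishizawa, Evaluation of a certain $q$-determinant, *Linear Algebra Appl.* 342 (2002).

[SLY] B.-J. Shen, S.-H. Li and G.-F. Yu, Evaluations of certain Catalan–Hankel Pfaffians via classical skew orthogonal polynomials, arXiv:2102.00388.

[W] J. A. Wilson, Orthogonal functions from Gram determinants, *SIAM J. Math. Anal.* 22 (1991).
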